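# The Secrecy Capacity Region of Large Cooperative Wireless Networks and the Price of Collusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study wireless networks of $n$ randomly placed nodes with path loss exponent $\alpha\ge2$, arbitrary channel phases, arbitrary unicast traffic and arbitrary cooperation. The eavesdroppers are unlimited in number, their locations are unknown, and any $k$ of them may collude. We show that, up to a polylogarithmic factor, the secrecy capacity region is the ordinary capacity region with one extra constraint: no node sends or receives more than $1/k$ bits per channel use. When the node loads are below $1/k$ by a polylogarithmic factor, *every* code can be made secure with a *vanishing* relative loss of rate. Under bounded path loss, these results hold for all eavesdropper placements. Under singular path loss, they need a mild condition, which non-colluding eavesdroppers always satisfy. For the static path loss model with fixed total power, it follows that the secure aggregate rate is $\min\{n^{2/3}k^{-1/3},n/k\}$ and the equal-rate secure throughput is $\min\{\sqrt n,n/k\}$, both up to polylogarithmic factors.

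## I. Introduction

Anyone with an antenna can listen to a wireless network, and a passive listener reveals neither its presence nor its position. Information-theoretic security protects against such listeners whatever their computing power. The basic question is how much rate this protection costs.

For large networks the question is usually posed through scaling laws. Mirmohseni and Papadimitratos [1] raised it for networks in which arbitrary cooperation is allowed. With fixed total power, they obtained an unbounded secure aggregate rate, or *zero-cost secure communication*. Their schemes tolerate $n_e$ non-colluding eavesdroppers if $n_e^2(\log n_e)^\gamma=o(n)$, and $n_e$ colluding ones if $n_e^{2+2/\alpha}(\log n_e)^\gamma=o(n)$, for some $\gamma>0$. The schemes need the eavesdroppers' channels, and no upper bound is given. The optimal secure rate, the true effect of collusion and the case of unknown locations were left open.

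One obstacle is that the capacity region is unknown even without secrecy. We avoid it by comparing the two regions directly.

### A. Background and Related Work

Without secrecy, multihop transmission gives a throughput of order roughly $\sqrt n$ [2]. Xie and Kumar [3] began the study of scaling under arbitrary cooperation. With independent random phases, hierarchical cooperation achieves $n^{1-\epsilon}$ [4].

Keyless secrecy over noisy channels goes back to Wyner [5]. Maurer [6] and Ahlswede and Csiszár [7] showed that public feedback yields secret keys even if the eavesdropper has the better channel.

For large networks, Koyluoglu *et al.* [8] achieved a secure throughput of order $\sqrt n$ against $o(n/\log^2n)$ Poisson eavesdroppers, and against slightly fewer colluding ones. They also treated ergodic fading with known eavesdropper statistics. Çapar *et al.* [9] considered unknown locations. The closest earlier result is that of Çapar and Goeckel [10], who tolerate any number of non-colluding eavesdroppers at the multihop throughput of order $\sqrt{n/\log n}$. Zhang *et al.* [11] used jamming by the receivers to retain the multihop order, and studied colluding Poisson eavesdroppers. Hadavi *et al.* [12] obtained zero-cost secure communication under fading, against non-colluding eavesdroppers at unknown locations. Each of these works secures a particular scheme. To our knowledge, none relates the secrecy capacity region to the ordinary one under arbitrary cooperation.

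We use several known ideas. A key need only be as long as the adversary's information, as in the bounded storage model [13] and the wiretap channel with a shared key [14]. Linear combinations of partly wiretapped data can be perfectly secret [15], [16]. Artificial noise bounds the capacity of an unknown eavesdropper channel [17], and a public seed can be reused [18]. Our converse follows the conditional mutual information method of [6], [7]. Our cut-set estimate uses the multipole expansion of [19] and is in the spirit of [20], [21].

### B. Our Contributions

Let $\mathcal C$ be the ordinary capacity region, and let $\mathcal C_s(k)$ be the secrecy capacity region against coalitions of $k$ eavesdroppers. Let $\|R\|$ be the largest total rate sent and received by one node under the rate matrix $R$.

First, we turn an arbitrary code into a secure one (Theorem 1). For a polylogarithmic $L$,

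$$R\in\mathcal C\quad\Longrightarrow\quad \frac{R}{1+\frac1n+\sqrt{Lk\|R\|}+Lk\|R\|}\in\mathcal C_s(k).$$

The construction needs no pre-shared key and no knowledge of the eavesdroppers' channels.

Second, we prove a converse over all codes (Theorem 2). The two results together show that $\mathcal C_s(k)$ equals $\{R\in\mathcal C:\|R\|\le1/k\}$ up to a polylogarithmic factor (Theorem 3).

Third, we derive explicit laws for the channel model of [1] (Theorem 4). Against any number of non-colluding eavesdroppers, the secure aggregate rate is $n^{2/3}$ up to polylogarithmic factors. The ratio of secure to ordinary equal-rate throughput tends to one for coalitions of size up to almost $\sqrt n$, and tends to zero slightly beyond $\sqrt n$.

Section II gives the model. Sections III and IV contain the achievability and converse results. Section V derives the scaling laws, and Section VI discusses them.

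## II. Network Model and Preliminaries

**Notation:** Logarithms are to base 2. Implied constants depend only on the parameters $\alpha,P_0,N^l,N^e$ below. The symbols $\tilde O,\tilde\Omega,\tilde\Theta$ also hide powers of $\log n$. "With high probability" (w.h.p.) refers to the random positions as $n\to\infty$. In coding statements, $n$ is large and fixed, and the block length tends to infinity.

**Network model:** The $n$ full-duplex legitimate nodes are independent and uniform in the unit square. Node $j$ receives

$$Y_j(t)=\sum_{i\ne j}h_{ij}(t)X_i(t)+Z_j(t),\qquad h_{ij}(t)=\ell(d_{ij})e^{\mathrm i\theta_{ij}(t)},\qquad \ell(d)=\max\{d,d_0\}^{-\alpha/2}.$$

Here $d_{ij}$ is the distance between the nodes, and the noises are independent $\mathcal{CN}(0,N^l)$. We treat two path loss laws:

- the *singular* law of [1], with $d_0=0$;
- the *bounded* law, with $d_0=n^{-1/2}$, which is the usual $\min\{1,d^{-\alpha/2}\}$ of an extended network after rescaling.

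The phase matrices $\theta(t)$ are i.i.d. over time and are revealed to all nodes at time $t$. Their law is arbitrary and may depend on the positions. This covers zero phases (the *static path loss model* of [1]), line-of-sight phases and uniform phase fading.

A code of length $T$ must satisfy $\sum_{t\le T}\sum_i|X_i(t)|^2\le TP$ for every realization. We assume $P_0n^{1-\alpha/2}\le P\le P_0n$ for a constant $P_0>0$. In particular, the total power $P$ may be fixed.

We divide the square into $g\times g$ *cells* of side $s=1/g$, where $g=2^\nu$. The mean number of nodes per cell, $m=n/g^2$, must satisfy $c_0\log n\le m\le\sqrt n$ for a large absolute constant $c_0$. Unless stated otherwise we take the smallest such $m$, so that $m=\Theta(\log n)$.

**Adversary model:** A *$k$-coalition* consists of at most $k$ passive antennas at fixed points of the plane. The points need not be distinct, but under the singular law they must differ from the nodes. Antenna $e$ receives

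$$Y^e(t)=\sum_i\ell(d_{ie})e^{\mathrm i\phi_{ie}(t)}X_i(t)+Z^e(t),$$

with independent $\mathcal{CN}(0,N^e)$ noise. The phases $\phi_{ie}(t)$ are arbitrary functions of $t$ and $\theta(t)$. The coalition knows the code. Its *view* $E$ consists of all phases and the outputs of all its antennas.

**Definition 1.** Under the bounded law, every coalition is *admissible*. Under the singular law, a coalition is admissible if every cell contains at least one node at distance $n^{-1/2}$ or more from all the antennas.

**Lemma 1.** W.h.p., every cell contains between $m/20$ and $2m$ nodes, all nodes are at least $n^{-2}$ apart, and the following coalitions are admissible:

1. all coalitions of fewer than $m/20$ antennas;
2. all coalitions contained in a disc of radius $n^{-1/2}$;
3. all subsets of an independent Poisson process of intensity at most $n$.

The proof is in Appendix A. From now on we assume this event.

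**Definition 2.** Let $R=(R_{ij})_{i\neq j}$ be a nonnegative matrix. In a code of length $T$, node $i$ has a uniform message $M_{ij}$ of $\lfloor TR_{ij}\rfloor$ bits for each $j$, and private randomness. These variables are all independent. Each input of a node is a function of its messages, its randomness, its past outputs and the phases so far.

The matrix $R$ is *achievable* if there are codes with $T\to\infty$ under which all messages are decoded with probability tending to one. It is *securely achievable* if, in addition, the collection $M$ of all messages satisfies

$$\sup\frac1T I(M;E)\to0,\tag{1}$$

where the supremum is over all admissible $k$-coalitions. The closures of the two sets are $\mathcal C$ and $\mathcal C_s(k)$. The *load* of node $i$ is $\sum_j(R_{ij}+R_{ji})$, and $\|R\|$ is the largest load.

Both regions are closed under decreasing the entries of $R$, since sources can lengthen their messages with random bits.

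**Remark 1.** For $k=1$, condition (1) requires secrecy against a non-colluding eavesdropper at every point of the plane.

## III. Securing an Arbitrary Code

We prove Theorem 1 in three steps.

1. Neighboring nodes generate keys. The lower the key rate, the fewer cells a coalition can compromise (Lemma 3).
2. These keys are used to deliver correlated one-time pads to all sources and destinations. Each distance scale uses a different key rate (Lemma 4).
3. The given code carries the padded messages. The entropy of the pads need only exceed a constant multiple of what $k$ antennas can receive (Theorem 1).

We call a variable $K$ *secret from* $E$ if the law of $(K,E)$ approaches, in total variation, the product of the uniform law and the law of $E$. The convergence must be uniform over admissible $k$-coalitions. For uniform messages of $B$ bits, a distance $\epsilon$ gives $I(M;E)\le\epsilon B+1$, so this notion implies (1).

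Our protocols consist of a number of operations that does not grow with the block length. An operation *fails* if a string is decoded wrongly, or if a random Gaussian sequence has more than twice its mean energy. In the latter case the node replaces the sequence by zeros. Failures have a vanishing probability that does not depend on the coalition. It therefore suffices to prove secrecy for the ideal protocol, which has no decoding errors and no replacements.

**Step 1:** A *local pair* is an ordered pair of distinct nodes in the same cell or in cells that share a side. Put $D=m^{\alpha/2+2}$. The next two lemmas are proved in Appendices B and C.

**Lemma 2.** Suppose that a fixed number of strings are to be relayed along routes of at most $2g$ hops, that each hop is a local pair, and that at most $B$ bits cross each local pair. This can be done in $O(DB)$ slots within the power constraint, with vanishing error probability as $B\to\infty$. The strings may have any given joint law.

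We call these transmissions *public*. We hand the transmitted bits to the coalition, which can then simulate what its antennas receive.

**Lemma 3.** There are an absolute constant $\bar\rho\in(0,1]$ and a number $\Gamma=O(m^{\alpha/2})$ with the following property. For each $\rho\in(0,\bar\rho]$, a protocol of $O(mDB/\rho)$ slots gives every local pair $(u,v)$ a common key of $B$ bits. For each admissible $k$-coalition there is a set of at most $\Gamma k\rho$ *exposed* cells. The keys of the pairs with $u$ outside the exposed cells are jointly secret from the coalition's view together with all other keys.

The protocol does not depend on the coalition, and the nodes do not know which cells are exposed.

**Step 2:** Let $\mathbb F$ be the field with $2^b$ elements, where $b\to\infty$. Let $\mathcal U\subset\mathbb F$ be a set of *labels* whose size does not depend on $b$. Each label has two nodes as its endpoints, and each node is an endpoint of at most $q$ labels. A *pad* is a uniformly random polynomial over $\mathbb F$ of degree less than $\kappa$.

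**Lemma 4.** Let $J$ be a multiple of $g$. There is a protocol that produces $J$ independent pads $f^{(1)},\dots,f^{(J)}$, jointly secret from every admissible $k$-coalition. It gives $f^{(1)}(x),\dots,f^{(J)}(x)$ to both endpoints of every $x\in\mathcal U$. The number of slots used is

$$O\Big(m^2D\,Jb\,\big(\sqrt{mq\kappa}+m^{2+\alpha/2}kq\big)\Big).\tag{2}$$

*Proof:* Choose a *head* node in each cell. For $0\le j\le\nu$, partition the cells into dyadic *blocks* of level $j$, each with $2^j\times2^j$ cells. We distribute $2J$ independent pads $f_w$, $0\le w<2J$, along different trees.

The *holder* of $f_w$ in a block of level $j$ is the head of the cell with coordinates $(w\bmod2^j,\,w\bmod2^j)$ within the block. It must learn $f_w$ on all labels that have an endpoint in the block. By interpolation, at most $\min\{\kappa,2\cdot4^jmq\}$ field elements determine these values. The holder at level $\nu$ draws $f_w$.

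*Routes.* The protocol runs in stages $j=\nu,\dots,1,0$. Let $j\ge1$. The holders of $f_w$ in the four sub-blocks of a level-$j$ block lie at the corners of a square of side $2^{j-1}$ cells, and one of them is the holder for the whole block. In stage $j$, it sends the other three their data along the sides of this square, from head to head. In stage 0, each head sends the nodes of its cell their data.

In stage $j\ge1$, the pad $f_w$ visits only cells whose row or column index is congruent to $w$ modulo $2^{j-1}$. Hence, in every stage $j$, including $j=0$,

$$\text{each cell is visited by at most }8J2^{-j}\text{ pads.}\tag{3}$$

It follows that each local pair carries at most

$$B_j=O\big(Jb\,2^{-j}\min\{\kappa,4^jmq\}\big)$$

bits in stage $j$. On every hop these bits are added modulo 2 to fresh key bits and sent publicly. The keys for stage $j$ come from a separate run of Lemma 3, with

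$$\rho_j=\min\Big\{\bar\rho,\ \frac{2^j}{8(\nu+1)\Gamma k}\Big\}.$$

*Secrecy.* Fix a coalition. At most $2^j/(8(\nu+1))$ cells are exposed in stage $j$. Call $f_w$ *touched* if, in some stage, it visits a cell that is exposed in that stage. By (3), each stage touches at most $J/(\nu+1)$ pads. So at least $J$ pads are untouched.

By Lemma 3, we may replace the keys of the unexposed cells by independent uniform strings, at a vanishing cost in total variation. The ciphertexts formed with these keys then carry no information about any pad. Thus the view and the touched pads are jointly independent of the untouched pads.

Choose distinct $\lambda_w\in\mathbb F$ and set $f^{(i)}=\sum_w\lambda_w^{\,i-1}f_w$ for $1\le i\le J$. The endpoints of $x$ can compute $f^{(i)}(x)$. Any $J$ columns of the Vandermonde matrix $(\lambda_w^{i-1})$ form an invertible matrix. Condition on the view and on all pads except $J$ untouched ones. Then $(f^{(1)},\dots,f^{(J)})$ is uniform, as required.

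*Duration.* Stage $j$ takes $O(mDB_j/\rho_j)$ slots. Since $\nu+1=O(m)$, we have $1/\rho_j=O(1+m^{1+\alpha/2}k2^{-j})$. Moreover,

$$2^{-j}\min\{\kappa,4^jmq\}\le\sqrt{mq\kappa},\qquad4^{-j}\min\{\kappa,4^jmq\}\le mq.$$

Summing over the $O(m)$ stages gives (2). ∎

**Step 3:** The pad values satisfy many linear relations, and an arbitrary code might reveal exactly such a combination of its inputs. Random public multipliers prevent this. Below, $\odot$ is the coordinatewise product, and we identify a pad $f$ with the vector $(f(x))_{x\in\mathcal U}$. The proof of the next lemma is in Appendix D.

**Lemma 5.** Let $M$ be uniform on $\mathbb F^{\mathcal U}$, let $\beta$ be uniform on $(\mathbb F\setminus\{0\})^{\mathcal U}$, and let $f$ be a pad, all independent. For every function $\varphi:\mathbb F^{\mathcal U}\to[0,A]$ with mean $\bar\varphi$,

$$\mathbb E_{\beta,M}\big|\mathbb E_f\,\varphi\big(\beta\odot(M+f)\big)-\bar\varphi\big|\le A\,(2^b-1)^{-\kappa/2}.$$

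**Theorem 1.** Let $L=m^{\alpha+11}$. W.h.p., for every phase law, every $k\ge1$ and every $R\in\mathcal C$,

$$\frac{R}{1+\frac1n+\sqrt{Lk\|R\|}+Lk\|R\|}\in\mathcal C_s(k).$$

*Proof:* Since $\mathcal C_s(k)$ is closed, we may assume that $R\neq0$ is achievable and that $R_{ij}=q_{ij}\eta$ for integers $q_{ij}$ and some $\eta\in(0,1]$. Take codes for $R$ of length $T\to\infty$, and set

$$\delta=n^{-2},\quad\sigma^2=n^{-2\alpha-5},\quad\tau=3k\log\frac{2eP}{\sigma^2},\quad\kappa=\lceil\tau/\eta\rceil,\quad b=\lfloor\eta T\rfloor.$$

Note that $\tau=O(km)$. The code carries $q_{ij}$ elements of $\mathbb F$ from $i$ to $j$. We give each of them a label with endpoints $i$ and $j$, so that $q=\|R\|/\eta$.

*Encoding.* Fix a multiple $J$ of $g$.

1. The source of each label $x$ draws a uniform $\beta_x\ne0$ and sends it publicly to the destination.
2. The network produces $J$ pads by Lemma 4.
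3. The given code is run $J$ times, each time with fresh messages $M$ and a fresh pad $f$, but with the same $\beta$. Its input is $c=\beta\odot(M+f)$. The destination of $x$ recovers $M_x$ from $c_x$.

We modify each run slightly. When the code prescribes $X_i(t)$, node $i$ sends

$$X_i'(t)=\sqrt{1+\delta}\,X_i(t)+W_i(t),$$

where the $W_i(t)$ are private i.i.d. $\mathcal{CN}(0,\sigma^2)$ variables. Let $H(t)$ be the channel matrix from inputs to outputs. Node $j$ passes $(Y_j(t)+V_j(t))/\sqrt{1+\delta}$ to the code as its channel output, where

$$V(t)=\big(\delta N^lI-\sigma^2H(t)H(t)^\dagger\big)^{1/2}\xi(t)$$

and $\xi$ is a sequence known to everyone. The square root exists because $\|H(t)\|_F\le n^{\alpha+1}$.

*Reliability and power.* Suppose first that the $\xi(t)$ are i.i.d. $\mathcal{CN}(0,I)$. Given the phases, the total noise $HW+V+Z$ is then i.i.d. $\mathcal{CN}(0,(1+\delta)N^lI)$. So the code sees exactly the original channel. Since $c$ is uniform, its error probability is unchanged. We fix a realization of $\xi$ for which the error probability is no larger.

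The energy of a run is at most $\big(\sqrt{(1+\delta)PT}+\sqrt{2n\sigma^2T}\big)^2\le(1+1/n)PT$. Appending $\lceil T/n\rceil$ silent slots restores the power constraint.

*Leakage.* Condition on all phases and consider one run. Let $k'=\min\{k,n\}$. Choose a $k'\times n$ matrix $Q(t)$ with orthonormal rows whose span contains the rows of the coalition's channel matrix at time $t$. We give the coalition $\Omega(t)=Q(t)X'(t)$, from which it can simulate its outputs.

Given $c$, $X(t)$ and the past, $\Omega(t)$ is Gaussian with covariance $\sigma^2I$. By the chain rule, the density of the whole sequence $\Omega$ satisfies

$$p(\omega\mid c)\le(\pi\sigma^2)^{-k'T}\qquad\text{for all }\omega\text{ and }c.$$

This conditional density does not depend on $\beta$, because the run uses only $c$.

Except with a vanishing probability that does not depend on the coalition, $\Omega$ lies in the ball of radius $\sqrt{2PT}$ in $\mathbb C^{k'T}$. This ball has volume $(2\pi PT)^{k'T}/(k'T)!\le(2\pi eP)^{k'T}$. Apply Lemma 5 to $\varphi=p(\omega\mid\cdot)$ and integrate over the ball. The total variation distance between the law of $(M,\beta,\Omega)$ and the product of its three marginals is then at most

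$$o(1)+(2eP/\sigma^2)^{kT}(2^b-1)^{-\kappa/2}\le o(1)+2^{\tau T/3-(1-o(1))\tau T/2}\to0.$$

Given $\beta$ and the phases, the $J$ runs are independent, so the distance for all runs is at most the sum of $J$ such terms. By Lemma 4, the coalition's view of the pad distribution is asymptotically independent of the pads. It does not involve the messages or $\beta$. Hence the messages are secret from the entire view.

*Rate.* We have $bq\le T\|R\|$ and $b\kappa\le2\tau T$. By (2), the pads take

$$O(JT)\big(m^{\alpha/2+5}\sqrt{k\|R\|}+m^{\alpha+6}k\|R\|\big)\le JT\big(\sqrt{Lk\|R\|}+Lk\|R\|\big)$$

slots when $n$ is large. The runs take $J(T+\lceil T/n\rceil)$ slots. Sending $\beta$ takes at most $C'T$ slots, where $C'$ does not depend on $J$ or $T$. Letting $T\to\infty$ and then $J\to\infty$ proves the theorem. ∎

## IV. Upper Bound for Colluding Eavesdroppers

We first bound the load of a node whose transmitted and incoming signals are both observed accurately. We then show that a coalition can make these observations.

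**Step 1:** Fix a node $u$. Let $S(t)=\sum_{i\ne u}h_{iu}(t)X_i(t)$ be its incoming signal, and put $G=\sum_{j\ne u}\ell(d_{uj})^2$.

**Lemma 6.** Consider an observer who knows the phases and sees $\tilde X=X_u+\tilde Z_1$ and $\tilde S=S+\tilde Z_2$ in every slot. The noises are independent circular Gaussians with variances $v_1,v_2\ge0$. If a sequence of codes has vanishing error probability and vanishing leakage rate to this observer, then the load of $u$ is at most

$$\Delta=\log(1+v_1G/N^l)+\log(1+v_2/N^l).$$

*Proof:* Condition on the phases throughout. Before a given slot, let $A$ consist of the messages, randomness and past outputs of $u$. Let $B$ be the same for all other nodes together, and let $E$ be the observer's past. Initially $I(A;B\mid E)=0$.

The variable $\tilde X$ is a function of $A$ and fresh noise, and $\tilde S$ is a function of $B$ and fresh noise. Revealing them one at a time gives $I(A;B\mid E')\le I(A;B\mid E)$, where $E'=(E,\tilde X,\tilde S)$.

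Given $B$, the new outputs of the other nodes are equivalent to $Y'=\mathbf hX_u+\mathbf Z$, where $\mathbf h=(h_{uj})_{j\ne u}$. By the chain rule,

$$I(A,Y_u;B,Y'\mid E')=I(A;B\mid E')+I(A;Y'\mid B,E')+I(Y_u;B,Y'\mid A,E').$$

Write $\mathsf h$ for differential entropy. The second term on the right is at most $\mathsf h(Y'-\mathbf h\tilde X)-\mathsf h(\mathbf Z)=\log(1+v_1G/N^l)$. The third is at most $\mathsf h(Y_u-\tilde S)-\mathsf h(Z_u)=\log(1+v_2/N^l)$. After $T$ slots, therefore, $I(A;B\mid E)\le T\Delta$.

The messages $M_u$ to or from $u$ can be decoded from $A$ and also from $B$. By Fano's inequality,

$$H(M_u\mid E)\le I(A;B\mid E)+H(M_u\mid A)+H(M_u\mid B)\le T\Delta+o(T).$$

Secrecy gives $H(M_u\mid E)=H(M_u)-o(T)$, which proves the lemma. ∎

**Step 2:** We place the whole coalition next to $u$.

**Theorem 2.** W.h.p., for every phase law and every $k\geq1$, each $R\in\mathcal C_s(k)$ satisfies $\|R\|=O(m/k)$. Under the singular law with $k\ge2$,

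$$\|R\|\le\log\Big(1+\frac{N^e}{(k-1)N^l}\Big).\tag{4}$$

*Proof:* For $k=1$, the cut-set bounds around a node give $\|R\|\le2\log(1+Pn^{2\alpha+1}/N^l)=O(m)$. Now let $k\ge2$ and fix $u$. For every $i\ne u$, give all antennas the phase $\phi_{ie}=\theta_{iu}$.

*Singular law.* Put one antenna at distance $\epsilon^2$ from $u$ and $k-1$ antennas at distance $\epsilon$, all with $\phi_{ue}=0$. For small $\epsilon$, this coalition is admissible by Lemma 1. Let $Y^1$ be the output of the first antenna and $\bar Y$ the average output of the others. Fix a code and let $\epsilon\to0$. Almost surely,

$$\epsilon^\alpha Y^1\to X_u,\qquad\bar Y-\epsilon^{\alpha/2}Y^1\to S+\tilde Z_2,$$

where $\tilde Z_2$ has variance $N^e/(k-1)$. Mutual information is lower semicontinuous under weak convergence. So the leakage rate to the limiting observer is at most the supremum in (1). Lemma 6 with $v_1=0$ gives (4).

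*Bounded law.* Put $2\lfloor k/2\rfloor$ antennas at the position of $u$, half with $\phi_{ue}=0$ and half with $\phi_{ue}=\pi$. The average outputs of the two halves are $S\pm d_0^{-\alpha/2}X_u$ plus independent noises of equal variance. Their sum and difference yield the observer of Lemma 6, with $v_2=N^e/(2\lfloor k/2\rfloor)$ and $v_1=d_0^\alpha v_2$. Summing over the rings of cells around $u$,

$$d_0^\alpha G\le2m\Big(9+\sum_{i=2}^g8i\big((i-1)\sqrt m\big)^{-\alpha}\Big)=O(m).$$

Hence $\Delta=O(m/k)$. ∎

**Step 3:** The two bounds together characterize the region.

**Theorem 3.** Let $\mathcal B_k=\{R\in\mathcal C:\|R\|\le1/k\}$. W.h.p., for every phase law and every $k\ge1$,

$$\frac{1}{O(\log^{\alpha+11}n)}\,\mathcal B_k\ \subseteq\ \mathcal C_s(k)\ \subseteq\ O(\log n)\,\mathcal B_k.$$

*Proof:* For $R\in\mathcal B_k$, the denominator in Theorem 1 is at most $2L$. The second inclusion follows from Theorem 2 and $\mathcal C_s(k)\subseteq\mathcal C$. ∎

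## V. Scaling of the Secure Aggregate Rate

Let node $i$ send only to $\pi(i)$, where $\pi$ is a permutation without fixed points, chosen independently of the positions. As in [1], the *secure aggregate rate* $\mathcal R_s(k)$ is the largest sum of the $n$ rates in $\mathcal C_s(k)$. The *secure throughput* $\mathcal T_s(k)$ is the largest such sum when the $n$ rates are equal. Let $\mathcal T$ be the corresponding throughput in $\mathcal C$. For every phase law, Theorem 3 gives

$$\mathcal T_s(k)=\tilde\Theta\big(\min\{\mathcal T,n/k\}\big).\tag{5}$$

To evaluate these quantities for the static model, we need a bound on $\mathcal C$. It is proved in Appendix E.

**Lemma 7.** With zero phases, every $R\in\mathcal C$ carries a total rate of $O(\sqrt n\log^{5/2}n)$ across any line of the cell grid.

**Theorem 4.** In the static path loss model, for any sequence $k=k(n)\geq1$, w.h.p.

$$\mathcal R_s(k)=\tilde\Theta\big(\min\{n^{2/3}k^{-1/3},\,n/k\}\big),\qquad\mathcal T_s(k)=\tilde\Theta\big(\min\{\sqrt n,\,n/k\}\big).$$

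Moreover, $\mathcal T_s(k)/\mathcal T\to1$ in probability if $k\le\sqrt n/\log^{\alpha+14}n$.

*Proof:* The source-destination pairs split into three classes, each consisting of node-disjoint pairs. The pairs within a class are independent, so Chernoff bounds apply to each class. Fix $d$ with $n^{-1/6}\le d\le2$, and call a pair *short* if its length is at most $d$. W.h.p. there are $\Theta(nd^2)$ short pairs.

Route each short pair along a row of cells and then along a column. A given pair is short and visits a given cell with probability $O(sd\cdot d^2)$. So w.h.p. every cell is visited by $O(m\sqrt n\,d^3)$ short pairs. By Lemma 2,

$$\text{all short pairs can simultaneously have rate }\tilde\Omega\big(1/(\sqrt n\,d^3)\big)\text{ in }\mathcal C.\tag{6}$$

A pair that is not short is separated by at least $d/(2s)$ grid lines. There are fewer than $2/s$ interior grid lines. By Lemma 7,

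$$\text{the pairs that are not short have total rate }O\big(\sqrt n\log^{5/2}n/d\big).\tag{7}$$

Taking $d=2$ in (6) gives $\mathcal T=\tilde\Omega(\sqrt n)$. W.h.p. at least half of the pairs are longer than $1/10$, so (7) gives $\mathcal T=O(\sqrt n\log^{5/2}n)$. The formula for $\mathcal T_s$ now follows from (5). The optimal equal-rate matrix in $\mathcal C$ has $\|R\|=2\mathcal T/n$. Thus $Lk\|R\|\to0$ in the stated range of $k$, and Theorem 1 gives the last assertion.

It remains to find $\mathcal R_s$. If $k\ge\sqrt n$, then $\mathcal T_s\le\mathcal R_s=\tilde O(n/k)$ by Theorem 2, which suffices. If $k<\sqrt n$, take $d=(k/\sqrt n)^{1/3}$. By (6) and Theorem 3, each short pair can have secure rate $\tilde\Omega(1/k)$, so $\mathcal R_s=\tilde\Omega(nd^2/k)$. By Theorem 2 and (7), $\mathcal R_s=\tilde O(nd^2/k+\sqrt n/d)$. Both $nd^2/k$ and $\sqrt n/d$ equal $n^{2/3}k^{-1/3}$. ∎

## VI. Discussion and Conclusion

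**Comparison to existing results:** Table I compares our results with [1] for its channel model, which has singular path loss, zero phases and fixed total power. By Lemma 1, our achievability results cover its Poisson eavesdroppers without knowledge of their locations.

*Table I*

| | Schemes of [1] | This paper |
|---|---|---|
| Eavesdropper locations | Poisson, known | Any admissible, unknown |
| Non-colluding eavesdroppers tolerated | About $n^{1/2}$ | Any number |
| Coalition size tolerated at zero cost | About $n^{\alpha/(2\alpha+2)}$ | $n/\mathrm{polylog}(n)$ |
| Secure aggregate rate | Unbounded | $\tilde\Theta(\min\{n^{2/3}k^{-1/3},n/k\})$ |

By (4), the secure aggregate rate stays bounded when $k=\Omega(n)$. So the threshold for zero-cost secure communication against unknown placements is $k=n$, up to a polylogarithmic factor.

**Phase fading:** For the singular law with independent uniform phases, hierarchical cooperation achieves $\mathcal T\ge n^{1-\epsilon}$ w.h.p., for every $\epsilon>0$, with power $O(1/n)$ per node [4]. By (5) and Theorem 2, both $\mathcal T_s(k)$ and $\mathcal R_s(k)$ are then $n^{1+o(1)}/k$ under fixed total power.

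**Admissibility:** Some restriction is necessary under the singular law. With an antenna arbitrarily close to every node, a coalition learns all inputs, and Lemma 6 with $v_1=v_2=0$ forces all secure rates to zero. For $k=o(\sqrt n)$, one can take $m=\Theta(k+\log n)$ so that every $k$-coalition is admissible. In the static model, Theorem 1 then gives $\mathcal T_s/\mathcal T\to1$ for $k\le n^{1/(2\alpha+25)}$, with no restriction on placement. We have not determined the exact law for larger unrestricted coalitions under singular path loss.

**Scope:** The converse uses a worst-case placement, and a typical Poisson coalition can be weaker [8]. The eavesdroppers are passive and do not change their channels in response to what they hear. We have not optimized the powers of $\log n$. Whether Theorem 3 holds up to constant factors for $k\ge2$ remains open.

## Appendix A: Proof of Lemma 1

The upper bound on cell occupancy is a Chernoff bound. Two nodes lie within $n^{-2}$ of each other with probability at most $\pi n^{-2}$.

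Each cell contains $\lfloor\sqrt m/3\rfloor^2\ge m/10$ squares of side $n^{-1/2}$ at mutual distance at least $2n^{-1/2}$. Each square is occupied with probability at least $1-1/e$. The occupancy indicators are negatively associated, so Chernoff bounds apply [22]. For large $c_0$, w.h.p. every cell therefore contains at least $m/20$ nodes whose open discs of radius $n^{-1/2}$ are disjoint.

A coalition is admissible if, in each cell, one of these discs contains no antenna. An antenna lies in at most one disc of a given cell, which proves the first claim. By comparing areas, a disc of radius $n^{-1/2}$ meets at most nine of them, which proves the second. The Poisson process meets all the discs of some cell with probability at most $n(1-e^{-\pi})^{m/20}\to0$, which proves the third. ∎

## Appendix B: Proof of Lemma 2

At most $20m^2$ local pairs have their transmitter in a given cell. Put $\Lambda=\lceil70\sqrt{\ln n}\rceil$. Partition the local pairs into at most $20m^2\Lambda^2=O(m^3)$ *groups*, so that the transmitters of a group lie in distinct cells whose coordinates are congruent modulo $\Lambda$. One group is active at a time.

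Let each active transmitter use the power that gives its own receiver a signal-to-noise ratio (SNR) of $\rho\le1$. This power is at most $\rho N^l(3s)^\alpha$. At most $8i$ other pairs of the group have their transmitter $i\Lambda$ cells away in the maximum norm, and the corresponding cross distances are at least $i\Lambda s/2$. The interference power at a receiver is therefore at most

$$\rho N^l\sum_{i=1}^{g}8i\Big(\frac6{i\Lambda}\Big)^\alpha\le\rho N^l\,\frac{288(1+\ln n)}{\Lambda^2}\le\frac{\rho N^l}8.\tag{8}$$

The same bound holds for the total power that one transmitter delivers to the other receivers of its group.

The group uses total power at most $g^2N^l(3s)^\alpha=O(m^{\alpha/2-1})P$. Adding $O(m^{\alpha/2-1})$ silent slots per active slot meets the power constraint. Thus $O(D)$ slots give every local pair one channel use.

Take $\rho=1$, use independent Gaussian codebooks, and treat interference as noise. The rate $1/2<\log(1+8/9)$ is then achievable. The error probability averaged over the codebooks does not depend on the strings sent. So good codebooks exist for any given law of the strings.

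Finally, cut each string into $g$ equal packets and pipeline them along its route. This takes at most $3g$ rounds, and in each round a local pair carries at most $B/g$ bits, up to rounding. ∎

## Appendix C: Proof of Lemma 3

We use the one-way key agreement theorem [6], [7], [23] in the following form. Consider $N$ i.i.d. copies of $(U,S,V)$, with $U$ binary, and let $0<R_K<I(U;S)-I(U;V)$. Then there are functions $F$ and $K$ of $U^N$, of at most $N$ bits and of $\lfloor NR_K\rfloor$ bits respectively, such that:

- $K$ can be recovered from $(F,S^N)$ with vanishing error probability;
- $K$ is secret from $(F,V^N)$.

This is Slepian–Wolf binning followed by privacy amplification. Both use only the law of large numbers for $\log p(U\mid\cdot)$, so $S$ and $V$ may be continuous.

*Raw keys.* Activate the groups of Appendix B in turn, for $N$ slots each. Every transmitter sends private i.i.d. circular Gaussian symbols at SNR $\rho$. Condition on the phases and fix a local pair $(a,v)$. After normalization, $v$ receives $Y=S+S'+Z$. The signal $S$, which $a$ knows, has variance $\rho$. The interference $S'$ has a known variance $\iota\le\rho/8$, and the noise $Z$ has variance 1.

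Set $U=\operatorname{sign}(\operatorname{Re}Y)$ and $V=(S',S+Z')$, where $Z'\sim\mathcal{CN}(0,\rho)$ is independent of everything else. If a jointly circular Gaussian observation explains a fraction $x$ of the variance of $Y$, its mutual information with $U$ is

$$\psi(x)=\mathbb E\Big[1-H_2\Big(\Phi\big(\zeta\sqrt{x/(1-x)}\big)\Big)\Big].$$

Here $\zeta$ is standard normal, $\Phi$ is its distribution function, and $H_2$ is the binary entropy. By dominated convergence, $\psi(x)/x\to1/(\pi\ln2)$ as $x\to0$.

The variable $S$ explains the fraction $x_1=\rho/(1+\rho+\iota)$. The variable $V$ explains the fraction $(\rho/2+\iota)/(1+\rho+\iota)\le\frac58x_1$. Since $3/(8\pi\ln2)>1/7$, there is an absolute constant $\bar\rho$ such that

$$I(U;S)-I(U;V)>\rho/7\qquad\text{for all }\rho\le\bar\rho.$$

Node $v$ sends $F$ publicly to $a$. The two nodes then share a *raw key* $K_{a,v}$ of $\lfloor N\rho/7\rfloor$ bits.

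*Secrecy of the raw keys.* Fix a coalition, and call a node $a$ *safe* if

$$\gamma_a:=\rho\,\frac{N^l}{N^e}\sum_e(3s)^\alpha\ell(d_{ae})^2\le\frac12.$$

Let $a$ be safe and consider the pair $(a,v)$. Give the coalition all transmitted symbols except those of this pair, and the outputs of the receivers of all other pairs. These determine all other raw keys and their public messages.

After subtracting the known symbols, the coalition has independent noisy observations of $S$. By (8), their total SNR is at most $1/2+1/8<1$, and their noises are independent of $Z$. So its enlarged view can be simulated from $V^N$, with the correct joint law with $U^N$. Hence $K_{a,v}$ is secret from the view, all public messages and all other raw keys. The bound on the distance does not depend on the coalition.

Replacing these keys by uniform strings one at a time shows that the raw keys of all safe transmitters are jointly secret from the view and the remaining raw keys.

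*Exposed cells.* Call a cell exposed if it contains no safe node. By admissibility, each cell $c$ contains a node $a_c$ with $\ell(d_{a_ce})^2\le n^{\alpha/2}$ for every antenna $e$. Extend the grid to the plane and sum over the rings of cells around an antenna $e$. At most $g$ rings meet the unit square, so

$$\sum_cs^\alpha\ell(d_{a_ce})^2\le9m^{\alpha/2}+\sum_{i=2}^{g+1}\frac{8i}{(i-1)^2}=O(m^{\alpha/2}).$$

Therefore $\sum_c\gamma_{a_c}=O(k\rho m^{\alpha/2})$. Each exposed cell contributes more than $1/2$ to this sum, which gives the bound $\Gamma k\rho$.

*Final keys.* For each local pair $(u,v)$ and each node $a$ in the cell of $u$, reserve unused $B$-bit segments $K'_{a,u}$ of $K_{a,u}$ and $K'_{a,v}$ of $K_{a,v}$. A segment with two equal indices is a fresh private string of that node. Node $a$ sends $K'_{a,u}\oplus K'_{a,v}$ publicly to $v$, unless $a=v$. Both $u$ and $v$ can then compute $\bigoplus_aK'_{a,u}$, which is their key.

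If the cell of $u$ contains a safe node $a$, then $K'_{a,u}$ is asymptotically uniform and independent of $K'_{a,u}\oplus K'_{a,v}$, of all segments other than these two, and of the earlier view. This gives the asserted joint secrecy.

Each raw key supplies at most $12m$ segments. So $N=O(mB/\rho)$ suffices, and the protocol takes $O(mDB/\rho)$ slots. ∎

## Appendix D: Proof of Lemma 5

Let $\mathcal P\subseteq\mathbb F^{\mathcal U}$ be the linear space of pad vectors. Any $\kappa$ or fewer coordinates of a pad are independent and uniform. Hence $\mathcal P^\perp$ has no nonzero vector of weight at most $\kappa$.

Let $\chi$ be a nontrivial additive character of $\mathbb F$, and write $\varphi(c)=\sum_y\hat\varphi(y)\chi(y\cdot c)$. Averaging over $f$ retains exactly the terms with $\beta\odot y\in\mathcal P^\perp$. By Parseval's identity in $M$,

$$\mathbb E_M\big|\mathbb E_f\varphi(\beta\odot(M+f))-\bar\varphi\big|^2=\sum_{y\ne0}|\hat\varphi(y)|^2\,\mathbf 1\{\beta\odot y\in\mathcal P^\perp\}.$$

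If $y\neq0$ has weight at most $\kappa$, the indicator is zero. Otherwise, choose $\kappa$ coordinates in the support of $y$ and fix $\beta$ on all other coordinates. At most one completion of $\beta$ makes the indicator one, since two completions would give a nonzero vector of $\mathcal P^\perp$ of weight at most $\kappa$. So the indicator has mean at most $(2^b-1)^{-\kappa}$.

Since $\sum_y|\hat\varphi(y)|^2\le A^2$, the Cauchy–Schwarz inequality finishes the proof. ∎

## Appendix E: Proof of Lemma 7

Let $H$ be the channel matrix from one side of the line to the other, with singular values $\sigma_1\ge\sigma_2\ge\cdots$. By the cut-set bound [24], the rate in this direction is at most $\sum_i\log(1+P\sigma_i^2/N^l)$. We approximate $H$ by a matrix $H_0$ of small rank.

At most $2mg$ transmitters lie within distance $s$ of the line. We keep their columns unchanged. For $0\le i<\nu$, tile the strip at distance between $2^is$ and $2^{i+1}s$ from the line by $g/2^i$ squares of side $2^is$. There are at most $2g$ squares in total.

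Identify the plane with $\mathbb C$. Let $z$ be a transmitter in a square with center $z_0$, and let $y$ be a receiver across the line. Then $\zeta=(z-z_0)/(y-z_0)$ satisfies $|\zeta|\le\sqrt2/3<1/2$. Since $|y-z|\ge s\ge d_0$, the gain is

$$|y-z|^{-\alpha/2}=|y-z_0|^{-\alpha/2}(1-\zeta)^{-\alpha/4}(1-\bar\zeta)^{-\alpha/4}.$$

Truncate both binomial series after $p$ terms. The error is $O(s^{-\alpha/2}(3/4)^p)$, which is at most $n^{-2}$ for some $p=O(\log n)$. Each of the $p^2$ remaining terms is a function of $z$ times a function of $y$. Hence

$$r:=\operatorname{rank}H_0\le2mg+2gp^2=O(\sqrt n\log^{3/2}n),\qquad\|H-H_0\|_F^2\le n^{-2}.$$

Each of the first $r$ singular values contributes $O(\log n)$ to the cut-set bound, because $\sigma_1\le n^{\alpha+1}$. The remaining ones satisfy $\sum_{i>r}\sigma_i^2\le n^{-2}$ and contribute $O(1)$ in total. The opposite direction is identical. ∎
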